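# The discrete power function is embedded: a proof by counting zeros

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Agafonov's theorem that the discrete power function $Z^\gamma$ is embedded, for all exponents $0<\gamma<2$ and all intersection angles $0<\alpha<\pi$. We obtain $Z^\gamma$ from a linear interpolation problem for exponential sums. A zero count based on Rolle's theorem shows that all faces are positively oriented kites. The defining constraint then shows that the pattern is star-shaped, so faces cannot overlap. The limiting patterns $Z^2$ and $\mathrm{Log}$ are also treated.

## 1. Introduction

Fix $0<\gamma<2$ and $0<\alpha<\pi$. The discrete power function $Z^\gamma$ is the solution $f_{n,m}\in\mathbb C$, $n,m\ge0$, of

$$
\frac{(f_{n,m}-f_{n+1,m})(f_{n+1,m+1}-f_{n,m+1})}{(f_{n+1,m}-f_{n+1,m+1})(f_{n,m+1}-f_{n,m})}=e^{-2i\alpha},\tag{1}
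$$

$$
\gamma f_{n,m}=2n\frac{(f_{n+1,m}-f_{n,m})(f_{n,m}-f_{n-1,m})}{f_{n+1,m}-f_{n-1,m}}
+2m\frac{(f_{n,m+1}-f_{n,m})(f_{n,m}-f_{n,m-1})}{f_{n,m+1}-f_{n,m-1}},\tag{2}
$$

$$
f_{1,0}=1,\qquad f_{0,1}=e^{i\gamma\alpha}.\tag{3}
$$

In (2), a term with factor $n=0$ or $m=0$ is omitted. The *face* $K_{n,m}$ is the quadrilateral $(f_{n,m},f_{n+1,m},f_{n+1,m+1},f_{n,m+1})$. The map is *embedded* if distinct faces have disjoint interiors.

**Theorem 1** (Agafonov [1]). *The system (1)–(3) has a unique solution $Z^\gamma$. Its faces are simple, positively oriented kites, and it is embedded.*

**Theorem 2** (Agafonov [1]). *The limiting patterns $Z^2$ and $\mathrm{Log}$, recalled in Section 5, are embedded.*

### Previous proofs

The map was introduced by Bobenko [6] for $\alpha=\pi/2$. In that case Agafonov and Bobenko [3] proved that adjacent faces do not overlap, and Agafonov [2] proved embeddedness. The proof for general $\alpha$ in [1] has five stages:

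1. It quotes the compatibility of (1) and (2) from isomonodromy theory.
2. It rewrites the system as nonlinear recurrences for the radii of a circle pattern.
3. A shooting argument for a system of discrete Painlevé type produces positive solutions that satisfy a convexity inequality.
4. These solutions are identified with $Z^\gamma$ by solving a discrete Riccati equation in hypergeometric functions and computing asymptotics.
5. Embeddedness is deduced from the convexity inequality.

The immersion theorem for hexagonal patterns [4] uses the same Painlevé–Riccati method. Later work gives rigidity [8], determinant formulas [5] and asymptotics [7], and quotes embeddedness from Agafonov. I know of no earlier proof by another method.

### What is new

The theorems are Agafonov's; the proof is new. It rests on two observations.

- One bound on the zeros of exponential sums (Lemma 3) gives existence, compatibility, nondegeneracy and orientation. This replaces stages 1–4.
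- Equation (2) then forces $\arg f$ to be monotone along lattice lines. This replaces stage 5, and no convexity is needed.

Beyond calculus, linear algebra and winding numbers, we use only one classical integral of Euler. The auxiliary results of [1] on convexity and on the Riccati and Painlevé equations are neither used nor reproved.

Several ingredients have precedents. Relation (5) below is the Lax pair of Nijhoff and Capel [11]. For $\alpha=\pi/2$, our interpolation problem is a scalar form of the monodromy problem of Bobenko and Its [7], who derive it from the already constructed map in order to study asymptotics. Obtaining integrable equations from interpolation is the idea of Yamada's Padé method [13]; see also [9]. Step 1 of Lemma 3 uses the standard proof of Laguerre's rule of signs [12, Part V].

## 2. Counting zeros

Zeros are always counted with multiplicity. The variable $y$ is real, and $D=d/dy$. For $j\in\mathbb Z$ put

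$$
\lambda_{2j}=2j,\qquad \lambda_{2j+1}=2j+\gamma,\qquad e_j(y)=e^{-i\lambda_jy},\qquad x=e_2=e^{-2iy}.
$$

Let $V[p,q]$ be the complex span of $e_p,\dots,e_q$; it is $\{0\}$ if $q<p$. These spaces are invariant under translation of $y$. Directly from the definitions,

$$
x\,e_j=e_{j+2},\qquad e_s\,\overline{e_j}=e_{s-j}\quad\text{for odd } s.\tag{4}
$$

**Lemma 3.** *Let $N=q-p+1$. A nonzero $F\in V[p,q]$ has at most $N-1$ zeros in any closed interval of length $\pi$.*

*Proof.* By translation it suffices to treat $[0,\pi]$. We begin with the open interval $(0,\pi)$.

*Step 1: open interval, $N=2k$.* Put $r=(\lambda_{p+1}-\lambda_p)/2\in(0,1)$. After multiplying $F$ by an exponential, its frequencies are among the numbers $\pm r+j$ with $j=1-k,3-k,\dots,k-1$. Passing to a nonzero real or imaginary part, we may assume that $F$ lies in the $2k$-dimensional real space

$$
U=\{T_1\cos ry+T_2\sin ry\},
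$$

where $T_1,T_2$ range over real homogeneous polynomials of degree $k-1$ in $\cos y,\sin y$.

Euler's integral [10, 3.252] is

$$
\int_0^\infty\frac{t^\mu\,dt}{1+2t\cos\theta+t^2}=\frac{\pi\sin\mu\theta}{\sin\pi\mu\,\sin\theta}\qquad(|\mu|<1,\ 0<\theta<\pi).
$$

With $t=e^{\pi\xi}$, $\mu=y/\pi$ and $\theta=\pi r$, it says that for $|y|<\pi$

$$
S(y):=\frac{\sin ry}{\sin y}=\int_{\mathbb R}e^{y\xi}\rho(\xi)\,d\xi,
\qquad \rho(\xi)=\frac{\sin\pi r}{2(\cosh\pi\xi+\cos\pi r)}>0 .
$$

Let $a,b$ be real polynomials of degree less than $k$, not both zero. For $0<y<\pi$ put

$$
\Phi(y)=a(D)S(y)+b(D)S(y-\pi)=\int_{\mathbb R}e^{y\xi}h(\xi)\rho(\xi)\,d\xi,
\qquad h(\xi)=a(\xi)+b(\xi)e^{-\pi\xi}.
$$

The function $h$ has at most $2k-1$ real zeros. This is clear if $b=0$. Otherwise $h^{(k)}$ is $e^{-\pi\xi}$ times a nonzero polynomial of degree less than $k$, and Rolle's theorem applies.

Let $\xi_1,\dots,\xi_l$ be the points where $h$ changes sign. Then

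$$
\prod_{j=1}^l(D-\xi_j)\,\Phi=\int_{\mathbb R}e^{y\xi}\prod_{j=1}^l(\xi-\xi_j)\,h(\xi)\rho(\xi)\,d\xi
$$

has no zeros, because the integrand does not change sign. By Rolle's theorem, each operator $D-\xi_j=e^{\xi_jy}De^{-\xi_jy}$ lowers the number of zeros by at most one. So $\Phi$ has at most $l\le 2k-1$ zeros in $(0,\pi)$. In particular $\Phi\ne0$.

The $j$-th derivatives of $S(y)$ and $S(y-\pi)$ have the form

$$
\frac{P(\cot y)\cos ry+Q(\cot y)\sin ry}{\sin y},\qquad \deg P,\deg Q\le j.
$$

Hence $\Phi\sin^ky\in U$. The linear map $(a,b)\mapsto\Phi\sin^ky$ is injective, so it is onto $U$ by dimension. The bound therefore holds for $F$.

*Step 2: open interval, $N$ odd.* The case $N=1$ is trivial. Let $N\ge3$ and suppose that $F$ has $N$ zeros. By (4), the function $\tilde F=e_{p+q+1}\overline F$ lies in $V[p+1,q+1]$, and it has the same zeros.

Some nontrivial combination of $F$ and $\tilde F$ vanishes at one further point of $(0,\pi)$. It lies in $V[p,q+1]$, so it is zero by Step 1. Thus $F$ is a multiple of $\tilde F$, and

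$$
F\in V[p,q]\cap V[p+1,q+1]=V[p+1,q].
$$

This space has even dimension $N-1$, which contradicts Step 1.

*Step 3: closed interval.* Unless $F(0)=F(\pi)=0$, the zeros of $F$ in $[0,\pi]$ lie in an open interval of length $\pi$, and we are done. In the remaining case write $F=e_pA(x)+e_{p+1}B(x)$ with polynomials $A,B$. Then

$$
A(1)+B(1)=0,\qquad e_p(\pi)A(1)+e_{p+1}(\pi)B(1)=0 .
$$

Since $e_p(\pi)\ne e_{p+1}(\pi)$, we get $A(1)=B(1)=0$. So $F/(1-x)$ lies in $V[p,q-2]$, and it has exactly two fewer zeros in $[0,\pi]$. Induction on $N$ finishes the proof. ∎

## 3. Construction of $Z^\gamma$

Let $v=(n,m)$ and $N=n+m$. Say that a function has *type $v$* if it vanishes to order at least $n$ at $0$ and to order at least $m$ at $\alpha$. These are $N$ linear conditions, and Lemma 3 gives:

> $(\ast)$ A function of type $v$ in the span of $N$ consecutive $e_j$ is zero.

Hence there are unique functions of type $v$ of the form

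$$
E_v\in e_0+V[1,N],\qquad G_v\in e_1+V[2,N+1].
$$

Every function of type $v$ in $V[0,N]$ is a multiple of $E_v$, and every one in $V[1,N+1]$ is a multiple of $G_v$. **Define** numbers $f_v$ and $f_v^*$ by

$$
E_v=e_0-f_ve_1+\cdots,\qquad G_v=e_1-f_v^*e_2+\cdots .
$$

In particular $f_{0,0}=0$. We shall show that $f$ solves (1)–(3).

Apply Lemma 3 on $[0,\pi]$ and on $[\alpha-\pi,\alpha]$. It shows that $E_v$ and $G_v$ have exactly the prescribed zeros, and no others, in $I=[\alpha-\pi,\pi]$. Therefore

$$
g_v=E_v/G_v\quad\text{is continuous and nowhere zero on } I .
$$

### The edges

Consider a step from $v$ to $w=v+(1,0)$ or $w=v+(0,1)$. Put $\beta=0$ in the first (*horizontal*) case and $\beta=\alpha$ in the second (*vertical*) case. Let $d=f_w-f_v$ and $d^*=f_w^*-f_v^*$. Then

$$
E_w=E_v-d\,G_v,\qquad G_w=G_v-d^*x\,E_v.\tag{5}
$$

Indeed, the differences of the two sides have type $v$ and lie in $V[2,N+1]$ and $V[3,N+2]$ respectively, so $(\ast)$ applies.

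Divide (5) by $G_v$ and let $y\to\beta$. The left sides tend to $0$, so

$$
d=g_v(\beta)\neq0,\qquad dd^*=e^{2i\beta}.\tag{6}
$$

Put $x_\beta=dd^*x=e^{2i(\beta-y)}$. Solving (5) for $E_v$ and $G_v$ gives

$$
E_w+d\,G_w=(1-x_\beta)E_v,\qquad G_w+\frac{x_\beta}{d}E_w=(1-x_\beta)G_v.\tag{7}
$$

The first identity gives $g_w(\pi)=-d$ for a horizontal step and $g_w(\alpha-\pi)=-d$ for a vertical step. So the single function $g_v$ gives all edges at $v=(n,m)$:

$$
\begin{aligned}
f_{n+1,m}-f_v&=g_v(0), & f_{n-1,m}-f_v&=g_v(\pi) &&(n\ge1),\\
f_{n,m+1}-f_v&=g_v(\alpha), & f_{n,m-1}-f_v&=g_v(\alpha-\pi) &&(m\ge1).
\end{aligned}\tag{8}
$$

### The equations

*Initial conditions.* Since $g_{0,0}=e^{i\gamma y}$, formula (8) gives (3).

*Cross-ratio.* Let $a,b,c,d$ be the increments of $f$ along the bottom, right, top and left sides of the lattice square with lower left corner $v$, each taken in the increasing direction. Applying (5) along the two paths around the square gives

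$$
E_{n+1,m+1}=(1+a^*b\,x)E_v-(a+b)G_v=(1+d^*c\,x)E_v-(d+c)G_v .
$$

Since $a+b=d+c$, we get $a^*b=d^*c$. By (6) this says $ac/(bd)=e^{-2i\alpha}$, which is (1).

*Constraint.* Fix $w=(n,m)$ and put $N=n+m$. For each step $v\to w$, keep the notation $\beta,d$. Let $\nu$ be the order of $E_w$ at $\beta$, so $\nu=n$ for a horizontal step and $\nu=m$ for a vertical one. Let $d_+=g_w(\beta)$ be the next increment in the same direction.

Both $E_w'$ and $G_v$ have order exactly $\nu-1$ at $\beta$. So $A_v=\lim_{y\to\beta}E_w'/G_v$ is finite and nonzero. Divide the second identity of (7) by $E_w$ and let $y\to\beta$:

$$
\frac1{d_+}+\frac1d=\lim_{y\to\beta}\frac{(1-x_\beta)E_w'}{E_w}\cdot\frac{G_v}{E_w'}=\frac{2i\nu}{A_v}.
$$

Hence $d+d_+\neq0$ and $A_v=2i\nu\,dd_+/(d+d_+)$.

Now sum over the at most two predecessors $v$ of $w$. The function $E_w'-\sum_vA_vG_v$ lies in $V[1,N]$. It has type $w$: at the point $\beta$ belonging to $v$, the function $E_w'-A_vG_v$ vanishes to order at least $\nu$, and so does the $G$ of the other predecessor. By $(\ast)$ it is zero. Its coefficient of $e_1$ gives $i\gamma f_w=\sum_vA_v$, which is (2).

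*Uniqueness.* Any solution agrees with $f$, by induction. Equation (2) forces the value $0$ at the origin. Along each axis it determines the next value, because the preceding edge is nonzero. Equation (1) then determines $f_{n+1,m+1}$, because the other three vertices of the face are distinct. (Edges are nonzero, and $f_{n+1,m}=f_{n,m+1}$ would make the cross-ratio equal to $1$.)

Thus $f=Z^\gamma$.

## 4. Embeddedness

Call $v=(n,m)$ *even* or *odd* according to the parity of $N=n+m$.

**Lemma 4.** *If $v$ is even, then $|g_v|$ is constant on $I$. If $v$ is odd, there is a unit complex number $\omega_v$ such that $g_v(y)\in\omega_ve^{iy}\,\mathbb R_{>0}$ for all $y\in I$.*

*Proof.* Conjugation and multiplication by an exponential preserve type. We use (4).

If $N$ is even, then $e_{N+1}\overline{E_v}\in V[1,N+1]$ is a multiple of $G_v$. So $|g_v|$ is constant.

If $N$ is odd, then $e_N\overline{E_v}\in V[0,N]$ is a multiple of $E_v$, and $e_{N+2}\overline{G_v}\in V[1,N+1]$ is a multiple of $G_v$. Dividing, we get $\overline{g_v}=c\,x\,g_v$ for a constant $c$. So $h=e^{-iy}g_v$ satisfies $\overline h=ch$, and its values lie on a line through $0$. Since $h$ is continuous and nowhere zero on $I$, they lie on one ray. ∎

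### The faces are positively oriented kites

By (8) and Lemma 4, all edges at an even vertex have the same length. This length is the radius of the circle of the pattern centred there. At an odd vertex, the edges to the right, upper, left and lower neighbours have directions

$$
\omega_v,\qquad \omega_ve^{i\alpha},\qquad -\omega_v,\qquad -\omega_ve^{i\alpha}.\tag{9}
$$

So the boundary of a face turns left, by $\alpha$ or $\pi-\alpha$, at both of its odd corners. The diagonal joining the even corners therefore splits the face into two nondegenerate, positively oriented triangles on opposite sides of that diagonal. Hence each face is a simple, positively oriented kite, not necessarily convex.

### The argument of $f$ is monotone

By (2), the numbers $f_{n,0}$ are real. Two consecutive increments along this axis have the same sign at an odd vertex, by (9). At an even vertex they have equal lengths and nonzero sum, so they are equal. Hence, using the symmetry of (2) for the other axis,

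$$
0<f_{1,0}<f_{2,0}<\cdots,\qquad f_{0,m}=e^{i\gamma\alpha}f_{m,0}.
$$

At an odd vertex $v=(n,m)$, substituting (9) into (2) gives

$$
f_v=\omega_v\,(n\sigma+m\tau e^{i\alpha})\qquad\text{with }\sigma,\tau>0.
$$

Therefore

$$
\operatorname{Im}\big(\overline{f_v}\,\omega_v\big)=-m\tau\sin\alpha,\qquad
\operatorname{Im}\big(\overline{f_v}\,\omega_ve^{i\alpha}\big)=n\sigma\sin\alpha .
$$

Every edge has an odd endpoint. It follows that only the two edges at $f_{0,0}$ meet the point $0$. Along every other edge, traversed with $n$ or $m$ increasing:

- the argument increases by an angle in $(0,\pi)$ if the edge is vertical with $n\ge1$;
- the argument decreases by an angle in $(0,\pi)$ if the edge is horizontal with $m\ge1$;
- the argument is constant if the edge belongs to an axis.

### End of the proof of Theorem 1

Traverse the boundary of a face other than $K_{0,0}$. The change of argument lies in $(0,\pi)$ on each of the right and top sides, and in $(-\pi,0]$ on each of the other two. The total is a multiple of $2\pi$ strictly between $-2\pi$ and $2\pi$, so it is $0$.

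For $L\ge1$, let $\Gamma_L$ be the image of the lattice path $(L,0)\to(L,L)\to(0,L)$. The argument increases strictly along $\Gamma_L$. Summing over the faces $K_{n,m}\ne K_{0,0}$ with $n,m<L$ shows that the total increase along $\Gamma_L$ equals that along $\Gamma_1$. This is less than $2\pi$, because $\Gamma_1$ has only two edges. Hence the $2L$ triangles joining $0$ to the edges of $\Gamma_L$ are positively oriented and have disjoint interiors.

Consider the closed curve formed by $[0,f_{L,0}]$, $\Gamma_L$ and $[f_{0,L},0]$. It is the sum of the oriented boundaries of these triangles. It is also the sum of the oriented boundaries of the faces $K_{n,m}$ with $n,m<L$. Let $z$ lie on none of the finitely many segments involved. Computing the winding number about $z$ in both ways gives

$$
\#\{(n,m):\ n,m<L,\ z\in K_{n,m}\}=\#\{\text{triangles containing }z\}\le1 .
$$

If the interiors of two faces met, their intersection would be open and would contain such a point $z$, once $L$ is large enough to include both faces. This contradiction proves Theorem 1. ∎

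## 5. The patterns $Z^2$ and $\mathrm{Log}$

Put $W^\gamma=\frac{2-\gamma}{\gamma}(Z^\gamma-1)$. The two patterns are the renormalised limits

$$
Z^2=\lim_{\gamma\to2}W^\gamma,\qquad \mathrm{Log}=\lim_{\gamma\to0}W^\gamma,
$$

with $\mathrm{Log}_{0,0}=\infty$. We prove below that these limits exist.

First we check that they are the patterns of [1]. By its definition, $G_v/e_1$ is the function $E_v$ for the exponent $2-\gamma$. So $f^*=Z^{2-\gamma}$, and (6) gives:

$$
\text{corresponding edges of } W^\gamma \text{ and } W^{2-\gamma} \text{ have product } e^{2i\beta}.\tag{10}
$$

Thus the radii of $\mathrm{Log}$ are the reciprocals of those of $Z^2$, which is the definition of $\mathrm{Log}$ in [1]. Also

$$
g_{1,0}(y)=e^{iy}\,\frac{\sin(\gamma y/2)}{\sin((2-\gamma)y/2)},
$$

so the radii of $Z^2$ at $(0,0)$, $(2,0)$, $(1,1)$ are $0$, $1$, $(\sin\alpha)/\alpha$. In [1], $Z^2$ is specified by these initial values and by the recurrences for the radii of $Z^\gamma$, taken at $\gamma=2$. Those recurrences are polynomial and are homogeneous in the radii, so they pass to the limit.

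To control the limit, we extend the zero count to $\gamma=0$. For $0\le\gamma<2$, regard $V[p,q]$ as the kernel of $\prod_{j=p}^q(D+i\lambda_j)$. Solutions with fixed Cauchy data give a basis that depends continuously on $\gamma$, together with all derivatives.

**Lemma 5.** *Let $\gamma=0$ and $N=q-p+1$. A nonzero $F\in V[p,q]$ has at most $N-1$ zeros in any open interval of length $\pi$.*

*Proof.* Step 2 of Lemma 3 applies unchanged, so let $N=2k$. Take the interval $(-\pi/2,\pi/2)$. Centre the frequencies and take a real or imaginary part as before. Then $F=T_1+yT_2$, where $T_1,T_2$ are real homogeneous polynomials in $\cos y,\sin y$. Their degrees are $k-1,k-1$ if $p$ is even, and $k,k-2$ if $p$ is odd. (Degree $-1$ means $T_2=0$.)

Put $l=k$ in the first case and $l=k+1$ in the second. With $u=\tan y$,

$$
\frac{F}{\cos^{l-1}y}=\varphi(u)=a(u)+b(u)\arctan u ,
$$

where $a,b$ are polynomials of degree less than $l$, and $1+u^2$ divides $b$ if $l=k+1$. By Leibniz's rule, $\varphi^{(l)}=c(u)/(1+u^2)^k$ for a polynomial $c$.

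For $u>1$, the function $\varphi$ is a polynomial of degree less than $l$ plus a power series in $1/u$. So $\varphi^{(l)}=O(u^{-l-1})$, and $\deg c\le2k-l-1$. If $c\ne0$, Rolle's theorem shows that $\varphi$ has at most $2k-1$ zeros. If $c=0$, then $\varphi$ is a nonzero polynomial of degree at most $l-1\le2k-1$. ∎

*Proof of Theorem 2.* Let $v=(n,m)\ne(0,0)$. The functions $E_v/\gamma$ and $G_v$ are the unique functions of type $v$ in

$$
\frac{1-e_1}{\gamma}+V[1,N]\qquad\text{and}\qquad e_1+V[2,N+1].
$$

As $\gamma\to0$, we have $(1-e_1)/\gamma\to iy$ and $e_1\to1$. By Lemma 5, the two linear systems remain nonsingular at $\gamma=0$. So both functions converge, with all derivatives, to functions of type $v$ in $V[0,N]$ and $V[1,N+1]$ respectively.

The limits are nonzero, because $y\notin V[1,N]$ and $1\notin V[2,N+1]$ at $\gamma=0$. By Lemma 5, their orders at $0$ and $\alpha$ are exactly $n$ and $m$. Hence $g_v(0)/\gamma$ and $g_v(\alpha)/\gamma$ have finite nonzero limits.

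By (8), every edge of $W^\gamma$ not incident to $(0,0)$ therefore has a finite nonzero limit as $\gamma\to0$. By (10), the same holds as $\gamma\to2$. Since $W^\gamma_{1,0}=0$, all vertices other than $W^\gamma_{0,0}$ converge. The angles in (9) persist, so every face other than $K_{0,0}$ converges to a nondegenerate kite.

For $Z^2$, the face $K_{0,0}$ collapses to a segment and has no interior. For $\mathrm{Log}$, we have $W^\gamma_{0,0}\to-\infty$ and $W^\gamma_{0,1}\to2i\alpha$. This face then becomes the part of the strip $0\le\operatorname{Im}z\le2\alpha$ to the left of its two finite edges.

In every case, an interior point of a limiting face is interior to the corresponding face of $W^\gamma$ for all $\gamma$ close to the limit. An overlap of two limiting faces would therefore contradict Theorem 1. ∎
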